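\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\0}{\mathbf 0}
\newcommand{\rH}{\widetilde H}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\title{Milnor Equisingularity without the Swing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L\^e and Massey proved that the lowest possibly non-zero reduced Betti number
of a Milnor fiber equals the top L\^e number exactly when the function is a
simple $\mu$-constant family. We give a shorter proof. It works directly in
the given coordinates, for a critical locus of any dimension, and over any
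field. The Cerf diagram and the swing are replaced by the observation that
Milnor's fibration has no singular fiber over a non-zero critical value of a
slice.
\end{abstract}

\section{Introduction}

Let $f:(\C^{n+1},\0)\to(\C,0)$ be a non-constant analytic germ whose critical
locus $\Sigma f$ has dimension $s\ge0$, and put $m:=n-s$. Fix local analytic
coordinates $\mathbf z=(t,x)$, where $t=(z_0,\dots,z_{s-1})$ and
$x=(z_s,\dots,z_n)$, and write $f_t(x):=f(t,x)$. Our only assumption on the
coordinates is that $f_0$ has an isolated critical point at the origin. Let
$\mu$ be its Milnor number.

Let $F$ be the Milnor fiber of $f$ at the origin. Its reduced homology
vanishes below degree $m$ \cite{KM}, and in degree $m$ its rank is bounded by
the top L\^e number \cite{Ma}, which is defined as follows. The space
\[
C:=V\Big(\frac{\partial f}{\partial z_s},\dots,
          \frac{\partial f}{\partial z_n}\Big)
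\]
of critical points of the functions $f_t$ is a complete intersection of
dimension $s$. If $\sum_\nu\mu_\nu[\nu]$ is its cycle, then
\[
\lambda=\lambda^s_{f,\mathbf z}(\0):=
\sum_{\nu\subseteq\Sigma f}\mu_\nu\,\big(\nu\cdot V(t)\big)_\0 .
\]
For $\nu\subseteq\Sigma f$, the coefficient $\mu_\nu$ is the generic
transversal Milnor number of $f$ along $\nu$.

\begin{defn}[\cite{LM}]
The functions $f_t$ form a \emph{simple $\mu$-constant family} if, near the
origin, $\Sigma f$ is the graph of an analytic map $x=\sigma(t)$, and $f_t$
has Milnor number $\mu$ at $\sigma(t)$ for all small $t$.
\end{defn}

\begin{mainthm}[Theorem \ref{thm:main}]
For every field $k$, we have $\dim\rH_m(F;k)\le\lambda$. Equality holds if and
only if the $f_t$ form a simple $\mu$-constant family.
\end{mainthm}

For $k=\Q$, this is the Main Theorem of L\^e and Massey
\cite[Theorem 5.3]{LM}. For $s=1$ and $k=\Z/p\Z$, it is the mod $p$ statement
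of their Theorem 5.1.

We know of two earlier proofs. L\^e and Massey first take $s=1$ and a generic
coordinate $t$. They move paths along the Cerf diagram by a homotopy called
the swing, and conclude that $\mu-\lambda$ members of a distinguished basis of
$f_0$ bound in $F$. The monodromy and the connectedness of the Dynkin diagram
then give one more relation. To reach all $s$ and the given coordinates, they
use iterated generic slicing and a list of equisingularity criteria, which
rests on the non-splitting and L\^e--Saito theorems. Tib\u ar
\cite[Corollary 4.2]{Ti} independently proved the case of $s=1$ and generic
$t$, using the same motion in the Cerf diagram together with the carrousel.

We keep the idea, common to these proofs, of finding distinguished cycles in a
monodromy-invariant kernel; see especially \cite[Remark 5.2]{LM}. What changes
is the reason that the cycles lie in the kernel. A cycle which vanishes at a
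critical point of $f_t$ off $V(f)$ bounds in a small ball, and Milnor's
fibration of $f$ is trivial over the image of that ball. So the cycle bounds
in $F$ (Lemma~\ref{lem:kernel}). This needs neither $s=1$ nor generic
coordinates, and therefore the reductions become unnecessary along with the
swing. The topological results that we quote are Milnor's theorems and the
Picard--Lefschetz theory of the isolated singularity $f_0$. Both earlier
proofs use these too.

Section 2 counts critical points, and Section 3 states the quoted results.
Section 4 compares $F$ with one slice, and Section 5 proves the theorem.
Section 6 contains some comments and an example.

\section{Simple $\mu$-constant Families}

Choose small closed balls $N\subset\C^{n+1}$ and $B\subset\C^{m+1}$ about the
origin which are Milnor balls for $f$ and $f_0$, respectively (see
Theorem~\ref{thm:milnor}). We arrange that $\Sigma f\cap N\subseteq V(f)$,
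that $0$ is the only critical point of $f_0$ in $B$, and that $\{0\}\times B$
lies in the interior of $N$. Next choose an open ball $P\subset\C^s$ and a
closed disk $D\subset\C$, both centered at $0$, so small that
$P\times B\subset N$ and, for all $t\in P$ and $w\in D$,
\begin{equation}\label{eq:boundary}
f_t\text{ has no critical point on }\partial B,\qquad
f_t^{-1}(w)\text{ is transverse to }\partial B.
\end{equation}
From now on, $f_t$ is a function on $B$, and $C$ means $C\cap(P\times B)$.

By \eqref{eq:boundary}, the projection $C\to P$ is finite. Thus every
component $\nu$ of $C$ is a branched cover of $P$. The origin is the only
point of $C$ over $0$, so $\nu$ contains the origin and has degree
$(\nu\cdot V(t))_\0$. By conservation of number, the Milnor numbers of the
critical points of each $f_t$ add up to $\mu$.

Call $t\in P$ \emph{general} if the reduced space $C_{\rm red}$ is unramified
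over $t$, and every point of $C\cap V(f)$ over $t$ lies on a component of $C$
contained in $V(f)$. This excludes only a proper analytic subset of $P$.

\begin{lem}\label{lem:count}
Let $t$ be general.
\begin{itemize}
\item[a)] The Milnor numbers of the critical points of $f_t$ on the level $0$
add up to $\lambda$, and $1\le\lambda\le\mu$.
\item[b)] If $f_t$ has only one critical point, then the family is simple
$\mu$-constant.
\item[c)] If the family is simple $\mu$-constant, then $C\subseteq V(f)$.
\end{itemize}
\end{lem}

\begin{proof}
a) Near a point over $t$, a component $\nu$ is a graph $x=\sigma(t)$, and the
Milnor number of $f_t$ at that point is $\mu_\nu$. Since
$\partial f/\partial x=0$ on $\nu$, the derivative of $f(t,\sigma(t))$ is
$\partial f/\partial t$. Hence $\nu\subseteq V(f)$ if and only if
$\nu\subseteq\Sigma f$, and summing over these components gives $\lambda$.
There is at least one such component, because $\Sigma f\subseteq C$ has
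dimension $s$.

b) The map $C_{\rm red}\to P$ is a branched cover of degree one of a manifold,
so it is an isomorphism. In particular, $C$ is irreducible, and so equals its
$s$-dimensional subset $\Sigma f$. Every function in the family has a single
critical point, whose Milnor number must be $\mu$.

c) For small parameters, the point on $\Sigma f$ accounts for the whole of
$\mu$. So $C=\Sigma f\subseteq V(f)$ near the origin, which lies on every
component of $C$.
\end{proof}

\section{Known Results}

\begin{thm}[Milnor \cite{Mi}, L\^e \cite{Le2}]\label{thm:milnor}
Let $\varphi:(\C^{d+1},\0)\to(\C,0)$ be a non-constant analytic germ. Every
sufficiently small closed ball $Z$ about the origin is a \emph{Milnor ball},
in the following sense.
\begin{itemize}
\item[a)] The sets $Z\cap\varphi^{-1}(w)$ form a fiber bundle over a small
punctured disk about $0$.
\item[b)] If $Z'$ is a smaller concentric ball, then
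$Z'\cap\varphi^{-1}(w)\hookrightarrow Z\cap\varphi^{-1}(w)$ is a homotopy
equivalence for all sufficiently small $w\neq0$.
\item[c)] If the origin is an isolated critical point, then $\varphi^{-1}(0)$
is transverse to $\partial Z$, the set $Z\cap\varphi^{-1}(0)$ is a cone, and
the fiber has the homotopy type of a bouquet of $\mu(\varphi)$ spheres of
dimension $d$.
\end{itemize}
\end{thm}

Fix a closed ball $N'\subset P\times B$ about the origin. Let $v>0$ be the
radius of $D$, and put
\[
F':=N'\cap f^{-1}(v)\ \subset\ Y:=(P\times B)\cap f^{-1}(v)\ \subset\
F:=N\cap f^{-1}(v).
\]
Let $M_t:=\{t\}\times f_t^{-1}(v)$ be the fiber of the proper map $Y\to P$.
Keeping all the balls fixed, we shrink $D$ so that a) holds over $D-\{0\}$ for
$f$ on $N$ and for $f_0$ on $B$, and so that
\begin{equation}\label{eq:sandwich}
F'\hookrightarrow F\quad\text{and}\quad F'\cap M_0\hookrightarrow M_0
\quad\text{are homotopy equivalences.}
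\end{equation}

The next theorem concerns only the isolated singularity $f_0$. Parts a) and b)
are in \cite[Chapters 1 and 2]{AGV}. Part c) is the classical consequence of
the irreducibility of the discriminant; see \cite{Ga}, \cite{La} and
\cite[Theorem 3.4]{AGV}. The theory is surveyed in \cite{Eb}.

\begin{thm}\label{thm:pl}
Let $g$ be a sufficiently small perturbation of $f_0$ on $B$, with
non-degenerate critical points and distinct critical values. Join $v$ to the
critical values by simple paths in $D$ which meet only at $v$. When suitably
numbered, the vanishing cycles $\delta_1,\dots,\delta_\mu$ along these paths
have the following properties.
\begin{itemize}
\item[a)] They form a basis of $\rH_m(g^{-1}(v);\Z)$.
\item[b)] The monodromy along $\partial D$ is $h=T_\mu\circ\dots\circ T_1$,
where $T_i$ is the automorphism
$y\mapsto y\pm\langle y,\delta_i\rangle\delta_i$, and $\langle\ ,\ \rangle$ is
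the intersection form.
\item[c)] For all $i$ and $l$, some element of the group generated by
$T_1,\dots,T_\mu$ takes $\delta_i$ to $\pm\delta_l$.
\end{itemize}
\end{thm}

\section{The Slice}

From now on, all (co)homology has coefficients in the field $k$. Fix a general
$t$ so close to $0$ that the critical values of $f_t$ lie in the interior of
$D$, and Theorem~\ref{thm:pl} applies to small perturbations of $f_t$. We
study the map induced by inclusion,
\[
j:\rH_m(M_t)\longrightarrow\rH_m(F).
\]

We first choose a basis of $\rH_m(M_t)$ in the usual way. Take disjoint Milnor
balls $Z_q$ about the critical points $q$ of $f_t$. When $f_t(q)\ne0$, take
$Z_q$ so small that $f_t(Z_q)$ lies in a disk $E_q\subset D-\{0\}$. About each
critical value $c$, take a much smaller disk $\Delta_c$, over which the levels
of $f_t$ are transverse to $\partial Z_q$ whenever $f_t(q)=c$. Join $v$ to a
point $w_c\in\partial\Delta_c$ by an arc. These arcs are to meet only at $v$,
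and to stay outside the disks $\Delta_c$ until they end.

Now perturb $f_t$ very slightly to a function $g$ as in Theorem~\ref{thm:pl}.
Each $q$ splits into $\mu_q(f_t)$ non-degenerate points in $Z_q$. Over the
complement of the interiors of the $\Delta_c$, the fibrations defined by $g$
and $f_t$ are identified. Use paths which run along the arcs and then fan out
inside the disks. We obtain a basis $\delta_1,\dots,\delta_\mu$ of
$\rH_m(M_t)$, of which $\mu_q(f_t)$ members \emph{belong to $q$}. Transport
over $\Delta_c$ can be chosen to preserve $Z_q$, by transversality. Hence:
\begin{itemize}
\item[$(*)$] If $\delta_i$ belongs to $q$ and $c=f_t(q)$, then $\delta_i$ is
obtained by transporting a reduced cycle of $Z_q\cap f_t^{-1}(w_c)$ along the
arc from $w_c$ to $v$.
\end{itemize}

The following lemma takes the place of the swing.

\begin{lem}\label{lem:kernel}
The kernel of $j$ is invariant under $h$. It contains every $\delta_i$ which
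belongs to a point $q$ with $f_t(q)\neq0$.
\end{lem}

\begin{proof}
The inclusions $\{t\}\times f_t^{-1}(w)\subset N\cap f^{-1}(w)$ form a map of
fiber bundles over the set of non-zero regular values of $f_t$ in $D$. On
homology, they therefore commute with transport. Transport around $\partial D$
gives the first claim.

Let $c=f_t(q)\ne0$. A reduced cycle of $Z_q\cap f_t^{-1}(w_c)$ bounds in the
ball $\{t\}\times Z_q$, which lies in $N\cap f^{-1}(E_q)$. Since
$0\notin E_q$, Milnor's fibration of $f$ is trivial over $E_q$, and so the
cycle already bounds in the fiber $N\cap f^{-1}(w_c)$. The arc from $w_c$ to
$v$ avoids all critical values, including $0$. The second claim now follows
from $(*)$.
\end{proof}

We also need a Lefschetz-type statement. For generic coordinates it follows
from \cite{Le1}, and a related sheaf-theoretic result is in \cite{MPT}. Here
is a direct proof in our coordinates.

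\begin{lem}\label{lem:onto}
The map $j$ is surjective.
\end{lem}

\begin{proof}
By \eqref{eq:sandwich}, the map $\rH_m(Y)\to\rH_m(F)$ is surjective. So it
suffices to show that $\rH^m(Y)\to\rH^m(M_t)$ is injective.

Let $P^\circ$ be the set of $u\in P$ for which $v$ is a regular value of
$f_u$. Its complement is the image of $C\cap f^{-1}(v)$, an analytic set which
misses $0$ and $t$. Thus $P^\circ$ is connected and dense. By
\eqref{eq:boundary} and Ehresmann's theorem, $Y$ is a fiber bundle over
$P^\circ$ with fiber $M_0$. Write $Y_U:=Y\cap(U\times B)$, and let
$\mathcal H^i$ be the sheaf on $P$ associated to
$U\mapsto H^{i+1}(U\times B,Y_U)$. It is locally constant on $P^\circ$. By
properness, its stalk at any $a\in P$ is $\rH^i(M_a)$.

We claim that, for $i\le m$, a non-zero germ of $\mathcal H^i$ at $a$ is
non-zero at all nearby $u\in P^\circ$. Take Milnor balls about the finitely
many singular points of $M_a$. Outside these balls, $Y$ is a product over a
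small neighborhood $U$ of $a$. Collapsing the part in each ball to a point
therefore defines a map $r:Y_U\to Q$, where $Q$ is the corresponding quotient
of $M_a$. On $M_a$, the map $r$ collapses cones, and so is a homotopy
equivalence. Thus every germ at $a$ is pulled back from $Q$. On $M_u$, it
collapses local Milnor fibers, which are bouquets of $m$-spheres. Up to
homotopy this attaches $(m+1)$-cells, so $\rH^i(Q)\to\rH^i(M_u)$ is injective
for $i\le m$. This proves the claim.

As $M_0$ is a bouquet of $m$-spheres, the claim gives $\mathcal H^i=0$ for
$i<m$. The Leray spectral sequence then gives
\[
\rH^m(Y)=H^{m+1}(P\times B,Y)=\Gamma(P,\mathcal H^m).
\]
A section of $\mathcal H^m$ which vanishes at $t$ vanishes on the connected
set $P^\circ$, and hence everywhere, by the claim.
\end{proof}

\section{The Main Theorem}

\begin{thm}[Main Theorem]\label{thm:main}
Suppose that $f_0$ has an isolated critical point at the origin. Let $k$ be a
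field, and let $b:=\dim\rH_{n-s}(F;k)$. Then
$b\le\lambda^s_{f,\mathbf z}(\0)$, with equality if and only if the $f_t$ form
a simple $\mu$-constant family.
\end{thm}

\begin{proof}
Let $A$ be the span of the $\delta_i$ which belong to critical points off the
level $0$. Then $\dim A=\mu-\lambda$ by Lemma~\ref{lem:count}a), and
$A\subseteq\ker j$ by Lemma~\ref{lem:kernel}. By Lemma~\ref{lem:onto},
\[
b=\mu-\dim\ker j\le\lambda .
\]

Suppose that $b=\lambda$. Then $A=\ker j$, and so $h(A)=A$. We show by
induction on $l$ that
\begin{equation}\label{eq:orth}
\delta_l\in A\quad\text{or}\quad\langle A,\delta_l\rangle=0 .
\end{equation}
Assume this for all smaller indices. Then $T_1,\dots,T_{l-1}$ map $A$ onto
itself, so $T_\mu\circ\dots\circ T_l(A)=h(A)=A$. If $\delta_l\notin A$, then
the $l$-th coordinate vanishes on $A$. Each $T_i$ changes only the $i$-th
coordinate, so for $y\in A$ the $l$-th coordinate of
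$T_\mu\circ\dots\circ T_l(y)\in A$ is $\pm\langle y,\delta_l\rangle$. Hence
$\langle y,\delta_l\rangle=0$, which proves \eqref{eq:orth}.

Since $\lambda\ge1$, there is a critical point $q$ of $f_t$ on the level $0$.
Let $L$ be the span of the cycles which belong to $q$. Every other $\delta_i$
is orthogonal to $L$. For $\delta_i\in A$, this is \eqref{eq:orth}. If
$\delta_i$ belongs to another point $q'$ on the level $0$, it follows from
$(*)$, because $Z_q$ and $Z_{q'}$ are disjoint and the same arc serves for
both. Therefore every $T_i$ preserves $L$. By Theorem~\ref{thm:pl}c), $L$
contains every $\delta_i$. So $q$ is the only critical point of $f_t$, and the
family is simple $\mu$-constant by Lemma~\ref{lem:count}b).

Conversely, suppose that the family is simple $\mu$-constant. By
Lemma~\ref{lem:count}c), $v$ is a regular value of $f_u$ for every $u\in P$,
so $Y$ is a fiber bundle over the ball $P$. By \eqref{eq:sandwich}, the
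inclusion $F'\cap M_0\hookrightarrow Y$ is then a homotopy equivalence. It
factors through $F'\simeq F$, and hence $b\ge\mu\ge\lambda$.
\end{proof}

\section{Comments and an Example}

\begin{rem}
The linear algebra in Section 5 is classical. The induction for
\eqref{eq:orth} is the argument behind \cite[Theorem 3.5]{AGV}, and versions
of it appear in both \cite{LM} and \cite{Ti}. The use of disjoint Milnor balls
on a single level is the non-splitting argument of Gabrielov \cite{Ga} and
Lazzeri \cite{La}. Above, one application of Theorem~\ref{thm:pl}c) excludes
both the critical points off the level $0$ and a second critical point on it.
\end{rem}

\begin{rem}
Let $s=1$. The Euler characteristic of $F$ is given by
\[
\dim\rH_n(F;k)-\dim\rH_{n-1}(F;k)
=\lambda^0_{f,\mathbf z}(\0)-\lambda^1_{f,\mathbf z}(\0);
\]
see \cite[Chapter 3]{Ma}. So, unless the family is simple $\mu$-constant, we
also have $\dim\rH_n(F;k)<\lambda^0_{f,\mathbf z}(\0)$ for every field $k$.
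This recovers the remaining assertion of \cite[Theorem 5.1]{LM}.
\end{rem}

\begin{exm}
The proof can be followed by hand for $f=(x^2-t)^2$. The coordinates are not
generic, since $V(t)$ is tangent to $\Sigma f$. Here $m=0$ and $\mu=3$. For
small $t>0$, the critical points $\pm\sqrt t$ of $f_t$ lie on the level $0$,
while the critical point $0$ does not. Thus $\lambda=2$.

The slice $M_t$ consists of four points $p_0,\dots,p_3$, with $p_l$ close to
$e^{\pi il/2}v^{1/4}$, and $h$ permutes them cyclically. Along the real arc
from $v$ to $t^2$, the cycle which belongs to $x=0$ is $p_1-p_3$. By
Lemma~\ref{lem:kernel}, this cycle and its image $p_2-p_0$ under $h$ both lie
in $\ker j$, so $b\le1<\lambda$. Indeed, $F$ has two components. One contains
$p_0$ and $p_2$, and the other contains $p_1$ and $p_3$.
\end{exm}

\end{document}
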